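# A short proof that two trees have a smallest isometric-universal graph that is a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baucher, Dross and Gavoille proved that every minimum and minimal isometric-universal graph for two trees is a tree. We give a self-contained half-page proof, based on one distance identity and one gluing step. We also give short proofs of their algorithmic and hardness results for forests, in stronger forms. Finally, the new proof extends to $k$-isometric subgraphs, and we show that the threshold for $k$ is $n/2+o(n)$, as they suspected.

## 1. Introduction

Graphs are finite and simple. We write $|G|$ for the number of vertices of $G$ and $d_G$ for its distance, which is infinite between different components. A subgraph $H\subseteq U$ is *isometric* if $d_H=d_U$ on $V(H)$.

A graph is *isometric-universal*, or just *universal*, for a family if it contains an isometric copy of each member. A universal graph is *minimum* if it has the fewest possible vertices, and *minimal* if no proper subgraph is universal.

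### Previous results

The central theorem of Baucher, Dross and Gavoille [1] is the following.

**Theorem 1.** *Every minimum and minimal universal graph for two trees is a tree.*

The only earlier proof I know is theirs. It takes a shortest cycle, proves that the cycle splits into one path from each tree, and identifies two of its vertices. The main work is to show that this identification shortens no distance within either tree. This is done by analysing a hypothetical shortcut through three auxiliary vertices.

Using Theorem 1 and the supertree algorithm of Gupta and Nishimura [7], they compute a minimum universal graph in time $O(n^{5/2}\log n)$ for two trees with at most $n$ vertices, and $O(n^{7/2}\log n)$ for two forests. They prove NP-completeness for three forests of pathwidth at most two, and show that Theorem 1 fails for three trees. Rautenbach and Werner [10] had shown that the related minimum induced superforest problem is NP-hard for three trees.

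### What is new

The main contribution is the proof of Theorem 1 in Section 2. It quotes no result and uses no cycles, shortcuts or case analysis. We make all identifications at once. The outcome is then a tree, and in a tree every subtree is automatically isometric.

The later sections give the following strengthenings. None is needed for Theorem 1.

- Two forests can be handled in time $O(n^{5/2}\log n)$, saving a factor $n$ (Section 3).
- NP-completeness holds for three forests of pathwidth one. Theorem 1 already fails for three trees with at most 15 vertices, compared with 1460 in [1] (Section 4).
- The threshold for the $k$-isometric version of Theorem 1 is $n/2+o(n)$ (Section 5).

The only results used without proof are two standard running times (weighted matching and shortest paths) and one standard NP-completeness result.

## 2. Proof of Theorem 1

**Gluing.** Let $A,B$ be trees and let $\varphi\colon A'\to B'$ be an isomorphism between nonempty subtrees of them. Take disjoint copies of $A$ and $B$, and identify $A'$ with $B'$ by $\varphi$. The result is connected, has $|A|+|B|-|A'|$ vertices, and has one edge fewer than that. So it is a tree. Since paths in a tree are unique, it is universal for $\{A,B\}$.

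**Lemma 2.** *Let $A,B$ be trees whose distances agree on $S=V(A)\cap V(B)\neq\emptyset$. Then there are subtrees $A'\subseteq A$ and $B'\subseteq B$ containing $S$, and an isomorphism $\varphi\colon A'\to B'$ fixing each vertex of $S$.*

*Proof.* Write $d$ for the common distance on $S$, and fix $o\in S$. Let $A'$ be the union of the $o$–$s$ paths of $A$ over all $s\in S$. For $0\le i\le d(o,s)$, let $a(s,i)$ be the vertex of the $o$–$s$ path at distance $i$ from $o$. Define $B'$ and $b(s,i)$ in the same way in $B$.

In a tree, the $o$–$s$ and $o$–$t$ paths share an initial segment and never meet again. The length $p$ of this segment satisfies $d(s,t)=d(o,s)+d(o,t)-2p$. Hence
$$
a(s,i)=a(t,j)\iff i=j\le \frac{d(o,s)+d(o,t)-d(s,t)}2\iff b(s,i)=b(t,j).
$$
So $\varphi\colon a(s,i)\mapsto b(s,i)$ is a well-defined bijection. It maps the $o$–$s$ path of $A$ onto that of $B$, in order, for every $s\in S$. It is therefore an isomorphism $A'\to B'$ that fixes each $s$. ∎

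*Proof of Theorem 1.* Let $U$ be a minimum universal graph, let $A,B\subseteq U$ be isometric copies of the two trees, and put $S=V(A)\cap V(B)$. Then
$$|U|\ge |A|+|B|-|S|.$$
Gluing at a single vertex shows that $S\ne\emptyset$. On $S$ we have $d_A=d_U=d_B$, so Lemma 2 applies.

Gluing along $\varphi$ gives a universal tree with $|A|+|B|-|A'|$ vertices. As $U$ is minimum, $|A'|\le|S|$. Thus $V(A')=S$, the map $\varphi$ is the identity, and the glued tree is $A\cup B$ itself. If $U$ is also minimal, it equals this tree. ∎

The proof shows slightly more: in any minimum universal graph, the union of any isometric copies of the two trees is a spanning tree.

Both ingredients are classical. Lemma 2 is a form of the fact that a tree is determined by its leaf distances, due to Smolenskii and Zaretskii [12]. Gluing is the usual passage from common subtrees to common supertrees [10, 11]. What is new is the observation that together they prove Theorem 1.

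## 3. Two forests

**Theorem 3.** *A minimum universal graph for two forests, each with at most $n$ vertices, can be computed in time $O(n^{5/2}\log n)$.*

Let $\mu(A,B)$ be the largest order of a common subtree of the trees $A$ and $B$. We claim that the minimum order of a universal graph for forests $F,G$ is
$$
|F|+|G|-\max_M\sum_{(A,B)\in M}\mu(A,B), \tag{1}
$$
where $M$ ranges over matchings between the components of $F$ and those of $G$.

Indeed, each component of a universal graph contains at most one component of the copy of $F$ and at most one of the copy of $G$. So the intersecting pairs $(A,B)$ form a matching. By Lemma 2, each such pair shares at most $\mu(A,B)$ vertices. Conversely, glue each pair of $M$ along a largest common subtree, and keep the unmatched trees as separate components. This gives a universal forest and proves (1).

If one quotes the algorithm of [7], as [1] does, the time bounds of [1] now follow by solving one assignment problem. The rest of this section replaces that citation and saves the factor $n$. It uses the Edmonds–Matula recurrence [9], sharing work between similar matching instances as in [2, 3].

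Put $\lambda=\sqrt n\log n$. Consider graphs with $O(n)$ vertices, none isolated, with $m$ edges and integer weights of absolute value at most $n$. In such graphs, the following can be computed in time $O(m\lambda)$:

- a maximum-weight bipartite matching [4];
- all distances to a given vertex in a digraph without negative cycles [4, 6].

The next lemma is a case of the "all-cavity" matching problem of Kao, Lam, Sung and Ting [8]. We include a proof.

**Lemma 4.** *Let $|X|,|Y|\le n$ and $w\colon X\times Y\to\{0,\dots,n\}$. For $Y'\subseteq Y$, let $\nu(Y')$ be the maximum weight of a matching between $X$ and $Y'$. Then $\nu(Y)$ and all the values $\nu(Y-y)$ can be computed in total time $O((|X|+1)(|Y|+1)\lambda)$.*

*Proof.* Compute a matching $M$ of weight $\nu(Y)$. Add a symbol $*$, meaning "unmatched", with $w(x,*)=0$. Form a digraph on $Y\cup\{*\}$ with these arcs:

- For $xy\in M$ and $z\neq y$, an arc $y\to z$ of length $w(x,y)-w(x,z)$. It stands for moving $x$ from $y$ to $z$.
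- For each unmatched $y\in Y$, an arc $y\to *$ of length $0$.

Performing the moves along a cycle, or along a path from $y$ to $*$, gives a matching whose weight is $w(M)$ minus the length. In the second case this matching avoids $y$. So there is no negative cycle, and
$$\nu(Y-y)\ge w(M)-\operatorname{dist}(y,*).$$

Equality is clear if $y$ is unmatched. Otherwise, let $M'$ be an optimal matching avoiding $y$. The component $P$ of $M\triangle M'$ containing $y$ is a path starting at $y$. The matchings $M\triangle P$ and $M'\triangle P$ have total weight $w(M)+w(M')$. As $M$ is optimal, $w(M\triangle P)\ge w(M')$. Moreover, $M\triangle P$ results from the moves along a $y$–$*$ path, namely the vertices of $Y$ on $P$ followed by $*$. So equality holds, and one shortest-path computation gives all the values. ∎

*Proof of Theorem 3.* Let $A$ and $B$ be components of the two forests, and root $A$ arbitrarily. Take $u\in V(A)$, $v\in V(B)$ and $z\in N_B(v)\cup\{*\}$. Let $g(u,v,z)$ be the largest order of a subtree of $A$ that has top vertex $u$ and embeds in $B-z$ with $u\mapsto v$. Here deleting $*$ deletes nothing. Then $\mu(A,B)=\max_{u,v}g(u,v,*)$.

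Such an embedding sends some children of $u$ to distinct neighbours of $v$ other than $z$, and continues independently in the corresponding components of $B-v$. Therefore
$$g(u,v,z)=1+\nu(Y-z),$$
where $X$ is the set of children of $u$, $Y=N_B(v)$, and $w(x,y)=g(x,y,v)$.

Process $A$ from the leaves upward. For each pair $(u,v)$, one application of Lemma 4 handles all $z$. The total time is
$$O\Big(\lambda\sum_{u,v}(\deg u+1)(\deg v+1)\Big)=O(|A||B|\lambda).$$
A largest common subtree is recovered within the same bound by tracing back, solving one matching problem for each pair $(u,v)$ that it uses.

Summing over all pairs of components gives $O(n^2\lambda)$. The matching problem in (1) has at most $n^2$ edges, so it too takes time $O(n^2\lambda)$. Gluing then produces the graph. ∎

## 4. Three inputs

The *double broom* $D_r(\ell)$ is a path of length $\ell$ with $r$ new leaves attached to each end. We call the two ends its *hubs* and $\ell$ its *length*. It is a caterpillar, so it has pathwidth one. These trees appear in [1] as counterexamples for greedy algorithms. Here they turn the triangle inequality into a hardness proof.

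**Theorem 5.** *Deciding whether three forests have a universal graph with at most $t$ vertices is NP-complete, even if every component is a double broom. The same holds if the universal graph must be a forest.*

One may equally ask for exactly $t$ vertices, by adding isolated vertices.

*Proof.* The disjoint union of the inputs is universal, so it suffices to consider graphs of at most that order. Thus both problems are in NP.

We reduce from Numerical Matching with Target Sums. Its input is three lists $(a_i),(b_i),(c_i)$ of $m$ positive integers each. It asks whether the entries can be partitioned into $m$ triples, with one entry from each list, satisfying $a+b=c$. It is NP-complete even with the numbers in unary [5, SP17]. We may assume that
$$\textstyle\sum a_i+\sum b_i=\sum c_i. \tag{2}$$

Let $N$ be the largest entry. Replace $a_i,b_i,c_i$ by $13(a_i+N)$, $13(b_i+2N)$, $13(c_i+3N)$. This preserves (2) and the answer. Now all entries are multiples of 13, and entries of different lists differ.

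Put $r=\sum(c_i+1)$ and $t=(3m+1)r$. From each list form a forest, with one component $D_r(\ell)$ for each entry $\ell$.

Suppose the triples exist. For each triple, take a path with vertices $0,\dots,c$ and attach $r$ leaves at each of $0$, $a$ and $c$. This tree contains $D_r(a)$, $D_r(b)$ and $D_r(c)$. These $m$ trees form a universal forest with $t$ vertices.

Conversely, let $U$ be universal with $|U|\le t$. Choose a maximal set $Z$ of vertices of degree at least $r$ whose closed neighbourhoods are pairwise disjoint. Then $(r+1)|Z|\le t$, so $|Z|\le 3m$.

By maximality, every hub is within distance 2 of $Z$. So each broom $D_r(\ell)$ yields a pair of distinct vertices of $Z$, in its component of $U$, whose distance lies in $[\ell-4,\ell+4]$. Brooms in the same component come from different forests. Their lengths differ by at least 13, so their pairs differ.

Hence a component containing one, two or three brooms contains at least two, three or three vertices of $Z$, respectively. There are $3m$ brooms and $|Z|\le 3m$. So each component that contains a broom contains exactly three brooms and exactly three vertices of $Z$.

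The triangle inequality on these three vertices gives $c-4\le(a+4)+(b+4)$ for the three lengths. Divisibility by 13 gives $c\le a+b$. By (2), equality holds in all $m$ triples. ∎

**Proposition 6.** *For $r\ge5$, no minimum universal graph for $D_r(2),D_r(3),D_r(4)$ is a tree.*

*Proof.* Attach paths of lengths $0,1,2$ to the three vertices of a triangle. Their far ends have pairwise distances $2,3,4$. Attach $r$ leaves to each far end. This graph has $3r+6$ vertices and contains all three brooms. Each uses only one edge of the triangle, so is isometric.

In a tree, the pairwise distances of any three vertices have an even sum. Since $2+3+4$ is odd, the hubs occupy at least four vertices of any universal tree. These four have degree at least $r+1$ and span at most three edges. So the tree has at least $4r+1$ edges, and at least $4r+2>3r+6$ vertices. ∎

## 5. The $k$-isometric threshold

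A subgraph $H\subseteq U$ is *$k$-isometric* if $d_H(x,y)=d_U(x,y)$ whenever $x,y\in V(H)$ and $d_U(x,y)\le k$. Let $k^*(n)$ be the least integer such that, for all $k\ge k^*(n)$, Theorem 1 holds with $k$-isometric copies for trees with at most $n$ vertices.

It is shown in [1] that $\lfloor (n-8)/3\rfloor<k^*(n)\le n-1$ for $n\ge8$. The authors leave the asymptotic value open and suspect that it is $n/2+o(n)$.

**Theorem 7.** $\;n/2-o(n)\le k^*(n)\le\lfloor n/2\rfloor$.

*Proof of the upper bound.* Let $k\ge\lfloor n/2\rfloor$, and let $A,B$ be $k$-isometric copies of the trees in a minimum host $U$. The proof in Section 2 needs only that $d_A=d_B$ on $S=V(A)\cap V(B)$.

Suppose this fails. By symmetry, some $s,t\in S$ have $d_A(s,t)<d_B(s,t)$. Choose such a pair with $d_A(s,t)$ least. Both copies are $k$-isometric, so $d_A(s,t)\ge k+1$. No interior vertex $x$ of the $s$–$t$ path of $A$ lies in $S$, since otherwise
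$$d_B(s,t)\le d_B(s,x)+d_B(x,t)\le d_A(s,x)+d_A(x,t)=d_A(s,t).$$
Hence $|S|\le n-k\le k+1$. But both trees contain a path on $k+2$ vertices. Gluing along it gives a host smaller than $U$, a contradiction.

*Proof of the lower bound.* Fix $q\ge3$ and put
$$h=2^q,\qquad r=\Big\lfloor\frac{n-2h-2}{4q}\Big\rfloor,\qquad k=(2q-4)r-3.$$
Take $n$ large enough that $k>h$. Let $C$ be the path $0,1,\dots,h$ with $r$ leaves attached at each of $2,4,8,\dots,2^q$. It has $qr+h+1$ vertices and diameter $h+1$.

Take two copies of $C$. Form $A$ by joining their vertices $0$ with a new path of length $k+1$. Form $B$ on the same two copies by instead joining their vertices $h$ with another such path. Then $|A|=|B|=2|C|+k\le n$. Both trees are $k$-isometric in $W=A\cup B$, since a path that leaves one of them and returns must traverse the whole other joining path.

We have $|W|=|A|+|B|-2|C|$. Any tree containing copies of $A$ and $B$ has at least $|A|+|B|-\mu(A,B)$ vertices, because the intersection of the copies is a subtree or is empty. We show that every common subtree $K$ has $|K|<2|C|$.

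Call a vertex of degree at least 3 in $K$ a *branch vertex*. Branch vertices lie at powers of two in both $A$ and $B$.

Suppose $K$ has at most four branch vertices. It is a caterpillar of maximum degree at most $r+2$, and its longest path has at most $k+2h+4$ vertices. So $|K|\le k+2h+4+4r=2|C|-1$.

Otherwise, three branch vertices $x,y,z$ lie in one copy of $C$ in $A$, in increasing order. As $k>h$, they also lie in one copy of $C$ in $B$, with $y$ in the middle. For three increasing powers of two, the first gap is smaller than the second. So $x,y,z$ are in increasing order in $B$ too.

A path from $y$ of length more than $h+1$ leaves that copy of $C$. In $A$ such a path passes through $x$, and in $B$ through $z$. No path of $K$ starting at $y$ can do both. Thus $K$ lies within distance $h+1$ of $y$, and $|K|\le|C|+h+1<2|C|$.

So no minimum host is a tree, and $k^*(n)>k=(\frac12-\frac1q)n-O_q(1)$. Since $q$ is arbitrary, the bound follows. ∎
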